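\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{con}[thm]{Construction}
\numberwithin{equation}{section}

\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\cEnd}{\mathcal{E}\mathnormal{nd}}
\newcommand{\bC}{\mathbb C}
\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
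\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}

\title[Exceptional bundles and smoothings]{Exceptional bundles associated to smoothings without vanishing cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

In 2011 P.~Hacking attached an exceptional vector bundle to a $\bQ$-Gorenstein smoothing of a Wahl singularity $\frac{1}{n^2}(1,na-1)$ \cite{H13}. Such a smoothing has no vanishing cycles, and the bundle serves as a substitute for one. Infinitely many other surface singularities, none of them quotient singularities, also have smoothings without vanishing cycles. We determine all the exceptional bundles which arise from these smoothings in Hacking's sense. Exactly nine singularities besides those of Wahl give rise to a bundle, and in every case the bundle is essentially unique.

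Let $\cX/(0\in T)$ be a flat projective family over a disc, with normal special fiber $X$ of dimension $2$ and smooth general fiber $Y$. We say that it has \emph{no vanishing cycles} if the Milnor fiber $M_P$ of each singular point $P\in X$ is a rational homology ball. A vector bundle $F$ on $Y$ is \emph{exceptional} if $\Hom(F,F)=\bC$ and $\Ext^i(F,F)=0$ for $i>0$. We say that a bundle $F$ of rank $n$ is \emph{associated to the degeneration} if, after a finite base change, there is a reflexive sheaf $\cE$ on $\cX$ with
$$\cE|_Y\simeq F,\qquad (\cE|_X)^{\vee\vee}\simeq A^{\oplus n}$$
for some reflexive sheaf $A$ of rank $1$ on $X$. This is the property established for Hacking's bundles in \cite[1.1]{H13}.

We call a singularity \emph{sporadic} if its minimal resolution graph is one of the following star-shaped graphs. The central curve has self-intersection $-b$, and each leg is listed by the negatives of its self-intersections, starting at the center.
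\begin{equation}\label{table}
\begin{array}{c|c|l|c}
n & b & \text{legs} & |H_1(M_P,\bZ)|\\ \hline
2 & 2 & [2],\ [6],\ [2,4] & 8\\
2 & 2 & [3],\ [6],\ [2,2,4] & 12\\
2 & 3 & [2],\ [3],\ [6],\ [2,2,2,4] & 24\\
2 & 3 & [3],\ [3],\ [3],\ [4,2] & 18\\ \hline
3 & 2 & [4],\ [4],\ [3,3] & 12\\
3 & 3 & [2],\ [4],\ [4],\ [2,3,3] & 24\\ \hline
5 & 2 & [2],\ [6],\ [2,2,5] & 10\\
5 & 2 & [3],\ [6],\ [2,2,2,5] & 15\\
5 & 3 & [2],\ [3],\ [6],\ [2,2,2,2,5] & 30
\end{array}
\end{equation}
Each of these graphs belongs to a singularity having a smoothing with no vanishing cycles \cite{BS11}. We write $n_P=n$ if $P$ is a Wahl singularity $\frac{1}{n^2}(1,na-1)$, or is sporadic with $n$ as in the table. In both cases $H_1(M_P,\bZ)$ has a unique subgroup of order $n_P$.

\begin{thm}\label{main}
Let $\cX/(0\in T)$ be a smoothing with no vanishing cycles of a normal projective surface $X$, and assume that $H^{2,0}(Y)=H^1(Y)=0$. Let $\Sigma$ be the set of Wahl and sporadic singular points $P\in X$ such that the subgroup of order $n_P$ of $H_1(M_P,\bZ)$ maps to zero in $H_1(Y,\bZ)$.
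\begin{enumerate}
\item For each $P\in\Sigma$ there is an exceptional bundle $F_P=\cE|_Y$ of rank $n_P$ associated to the degeneration, such that $\cE|_X$ agrees with $A^{\oplus n_P}$ away from $P$. It is slope stable for every line bundle on $\cX$ which is ample on the fibers.
\item The assignment $P\mapsto F_P$ is a bijection from $\Sigma$ to the set of all exceptional bundles of rank greater than $1$ associated to the degeneration, taken modulo dualizing and tensoring by line bundles.
\end{enumerate}
\end{thm}

\begin{rem}
The existence statement of \cite[1.1]{H13} is the case of (1) in which $X$ has a single singular point, of Wahl type, and $|H_1(Y,\bZ)|$ is coprime to $n$. We use that result for the local existence of $\cE$ at a Wahl singularity. The hypothesis $H^{2,0}(Y)=H^1(Y)=0$ is needed for any exceptional bundle to exist, since $H^i(\cO_Y)$ is a summand of $\Ext^i(F,F)$.
\end{rem}

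\begin{rem}
We use the classification of weighted homogeneous singularities with a smoothing of Milnor number zero \cite{SSW08}, \cite{BS11}. The recent preprint \cite{BPSS26} shows that there are no other singularities with such a smoothing. Without that result, our proof gives Theorem~\ref{main} whenever the singularities of $X$ are weighted homogeneous.
\end{rem}

Hacking's construction was extended to singularities of class T by Cho \cite{C20} and Kawamata \cite{K21}, and to the other smoothing components of cyclic quotient singularities by Tevelev and Urz\'ua \cite{TU22}; see also \cite{LT24}. Some of these papers allow several singular points, provided that a global divisor with prescribed local classes exists. All the bundles in them come from Wahl singularities on $X$ or on a partial resolution of $X$. To our knowledge the sporadic bundles and the classification (2) are new.

To prove (2) we bound the discriminant of $F$ from below by applying the Riemann--Roch formula to its twists by line bundles, as Dr\'ezet and Le Potier do on $\bP^2$ \cite{DLP85}. This leads to a question about the lattice of the resolution graph, which we answer using orientations of the graph.

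\bigskip

\noindent
\emph{Notation}. The ground field is $\bC$, and homology has integer coefficients. Finite base changes and shrinkings of $T$ are made without comment, and a statement about $Y$ is meant for all fibers sufficiently near $X$. In a leg, $2^j$ denotes $j$ entries equal to $2$. Two standard formulas are recalled in \S\ref{background}.

\section{Smoothings without vanishing cycles}\label{smoothings}

From now on $\cX/T$ satisfies the hypotheses of Theorem~\ref{main}. The singularities of $X$ are rational \cite[2.4]{SSW08}, hence Du Bois, so $H^i(\cO_X)=H^i(\cO_Y)=0$ for $i>0$ \cite{DB81}. Therefore $\Pic Y=H_2(Y)$ and $\Cl X=H_2(X)$, and every line bundle on $Y$ extends to a reflexive sheaf of rank $1$ on $\cX$. The pair $(Y,\bigcup M_P)$ gives an exact sequence
\begin{equation}\label{seq}
0\rightarrow H_2(Y)\rightarrow H_2(X)\xrightarrow{\ \partial\ }\bigoplus_P H_1(M_P)\rightarrow H_1(Y).
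\end{equation}
The first map preserves the intersection product and the canonical class.

Fix a singular point $P$. Let $\Lambda$ be the lattice with basis the $k$ vertices $v$ of its minimal resolution graph, equipped with the \emph{negative} of the intersection form. Write $b_v=v\cdot v$, let $\{v^*\}$ be the dual basis of $\Lambda^*$, and define $\kappa\in\Lambda^*$ by $\kappa\cdot v=b_v-2$. The group $\Lambda^*/\Lambda$ is the local class group and also the first homology of the link, and it surjects onto $H_1(M_P)$. Apply Donaldson's theorem to the union of the resolution and $-M_P$, as in \cite[\S2]{SSW08}. This identifies the kernel of $\Lambda^*\rightarrow H_1(M_P)$ with the standard lattice, in such a way that
\begin{equation}\label{donaldson}
\Lambda\subset\bZ^k\subset\Lambda^*,\qquad H_1(M_P)=\Lambda^*/\bZ^k,\qquad \kappa=(1,\ldots,1).
\end{equation}
For $y\in\Lambda^*$ and $\eta\in\Lambda^*/\bZ^k$ put
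$$Q(y)=y\cdot y-\kappa\cdot y,\qquad m(y)=\min_{l\in\Lambda}Q(y+l),\qquad \nu(\eta)=\max_{y\in\eta}m(y).$$
We call $y$ \emph{minimal} if $Q(y)=m(y)$. Since $Q(\kappa-y)=Q(y)$, we have $\nu(-\eta)=\nu(\eta)$. On $\bZ^k$ the function $Q$ takes nonnegative even values. So if $\eta$ has order $n$, then $Q$ is constant on $\eta$ modulo $\frac2n\bZ$.

\begin{defn}
A class $\eta\in H_1(M_P)$ of order $n>1$ is \emph{admissible} if $\nu(\eta)<1$ and
\begin{equation}\label{cong}
Q(y)\equiv 1-\tfrac{1}{n^2} \bmod \tfrac2n\bZ\qquad\text{for } y\in\eta.
\end{equation}
\end{defn}

Multiplying (\ref{cong}) by $n^2$ gives
\begin{equation}\label{weakcong}
(ny)\cdot(ny)\equiv-1 \bmod n.
\end{equation}

By \cite[1.4, 1.6]{BS11} and \cite[1.2, 1.3]{BPSS26}, the point $P$ is a Wahl singularity, or it is weighted homogeneous with one of the star-shaped graphs below. (The list is tabulated in \cite[Tables 1, 2]{PS26}.) We denote the central vertex by $c$ and put $h_v=b_v-\val(v)$. The symbol $\langle l_1,h_1;l_2,h_2;\ldots\rangle$ denotes the following leg: starting at $c$, go out along $l_1$ edges and add $h_1$ to $h_v$ at the vertex reached, then go along $l_2$ further edges and add $h_2$, and so on. The other vertices of the leg have $h_v=0$. We call these groups of edges \emph{blocks}; a block may be empty. There are three families with parameters $p,q,r\ge0$:
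$$
\begin{array}{c|c|l}
 & b_c & \text{legs}\\ \hline
\cW & 4 & \langle q+1,p+2\rangle,\ \langle r+1,q+2\rangle,\ \langle p+1,r+2\rangle\\
\cN & 3 & \langle 1,p+1\rangle,\ \langle q+1,1;\,p,r+2\rangle,\ \langle r+1,q+3\rangle\\
\cM & 2 & \langle 1,p+1\rangle,\ \langle 1,r+2\rangle,\ \langle q+1,1;\,r,1;\,p,q+3\rangle
\end{array}
$$
There are also six families with one parameter $s$. Their last leg, the \emph{long leg}, ends in $d+1,s$:
$$
\begin{array}{c|c|l|c|c}
 & b_c & \text{legs} & d & \\ \hline
\cB^3_2 & 2 & [4],\ [4],\ [2^{s-3},3,s] & 2 & s\ge3\\
\cC^3_2 & 2 & [3],\ [6],\ [2^{s-3},2,s] & 1 & s\ge3\\
\cC^3_3 & 2 & [2],\ [6],\ [2^{s-4},2,s] & 1 & s\ge4\\
\cA^4 & 3 & [3],\ [3],\ [3],\ [2^{s-2},4,s] & 3 & s\ge2\\
\cB^4 & 3 & [2],\ [4],\ [4],\ [2^{s-2},3,s] & 2 & s\ge2\\
\cC^4 & 3 & [2],\ [3],\ [6],\ [2^{s-2},2,s] & 1 & s\ge2
\end{array}
$$
A leg with one vertex is called \emph{short}.

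\begin{con}\label{model}
We recall Pinkham's compactification \cite{P78}; see \cite[\S8.1]{SSW08} and the introduction of \cite{W21}. The smoothing of $P\in X$ is induced from a one-dimensional smoothing component, which has negative weight \cite[8.2]{W11}, \cite[3.4]{W13}. Thus there are a graded ring $S$ and an element $\tau\in S_1$, with $S/(\tau)$ the coordinate ring of the singularity, such that up to base change $(P\in\cX)/T$ is the germ at the vertex of the family
$$\Proj S[z]/(\tau-tz),\qquad t\in\bC,\quad \deg z=1.$$
Away from $P$ this family projects to $W:=\Proj S$. The projection is an isomorphism on the fibers with $t\neq0$, and it maps the special fiber to the ample smooth rational curve $C=(\tau=0)\subset W$. The family is locally trivial along $z=0$. Resolving the cyclic quotient singularities there simultaneously, we obtain the \emph{model family} of $P$.

Its general fiber $\tilde W$ is a smooth rational surface, and $P$ is the only singular point of its special fiber. The boundary $\Delta=(z=0)$ is a tree of smooth rational curves, which form a basis of $\Pic\tilde W\otimes\bQ$. For a star-shaped graph, $\Delta$ consists of $C$, with $C^2=b_c-\val(c)$, and the Hirzebruch--Jung duals of the legs. The complement of $P$ in the special fiber retracts onto the simply connected curve $\Delta$, so every local divisor class at $P$ is the class of a global Weil divisor. For a Wahl singularity we can take $W=(XY=Z^n+T^a)\subset\bP(1,na-1,a,n)$, as in \cite{H13}.
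\end{con}

\section{Glueing}

We say that a sheaf $\cE$ on $\cX$, or on a germ of $\cX$, has \emph{limit} $A^{\oplus n}$ if it is reflexive and $(\cE|_X)^{\vee\vee}\simeq A^{\oplus n}$ with $A$ of rank $1$. Then $\cE$ is locally free away from finitely many points of $X$, and $\cE|_X$ is torsion-free. Let $\ell_P$ be the length of $A^{\oplus n}/(\cE|_X)$ at $P\in X$. Let $m_P(A)$ be the value of $m$ on the local class of $A$, or $0$ if $P$ is a smooth point. We define
$$\delta_P(\cE)=m_P(A)+\frac{2\ell_P}{n}.$$
For a torsion-free sheaf $F$ of rank $n$ on $Y$ we put $\delta(F)=(c_1(F)/n)^2-2\ch_2(F)/n$, so that
\begin{equation}\label{chi}
\chi(F,F)=n^2(1-\delta(F))=n^2+(n-1)c_1(F)^2-2nc_2(F).
\end{equation}

\begin{lem}\label{sum}
If $\cE$ has limit $A^{\oplus n}$ and $F=\cE|_Y$, then $c_1(F)=nA$ in $H_2(X)$ and $\delta(F)=\sum_{P\in X}\delta_P(\cE)$.
\end{lem}
\begin{proof}
The first assertion follows by restricting the determinant of $\cE$. The Riemann--Roch formula on $Y$ then reads
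$$\chi(F)=n\bigl(1+\tfrac12A(A-K_X)-\tfrac12\delta(F)\bigr).$$
By flatness this equals $n\chi(A)-\sum\ell_P$. Now use (\ref{RR}).
\end{proof}

\begin{lem}\label{basic}
Let $\cE$ and $\cE'$ have limits $A^{\oplus n}$ and ${A'}^{\oplus n'}$, and let $F$ and $F'$ be their restrictions to $Y$. Fix a line bundle on $\cX$ which is ample on the fibers.
\begin{enumerate}
\item If $F\simeq F'$, then $A\simeq A'$. If $A\simeq A'$, then $\Ext^2(F',F)=0$.
\item If $\partial A\neq0$, then $\delta(F)\ge\frac34$.
\item $F$ is exceptional if and only if $\delta(F)=1-1/n^2$. In this case $\partial A$ has order $n$ and $F$ is slope stable.
\end{enumerate}
\end{lem}
\begin{proof}
(1) A nonzero map $F\rightarrow F'(iK_Y)$ extends to $\cX$. After dividing by a power of the parameter on $T$ it is nonzero on $X$, so $A'-A+iK_X$ is effective. For $i=0$ we get the first claim, by symmetry. For $i=1$ we get the second, by Serre duality and the vanishing of $H^0(K_X)$.

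Before proving (2) and (3), suppose that $F$ is not stable. As in \cite[2.3.1]{HL97}, there is a saturated subsheaf $\cE_1\subset\cE$ of rank $0<n_1<n$ whose slope on the fibers is at least that of $\cE$. Then $\cE_1|_X$ is a subsheaf of the polystable sheaf $A^{\oplus n}$ of at least the same slope, so its reflexive hull is a direct summand. Hence $\cE_1$ and $\cE_2=(\cE/\cE_1)^{\vee\vee}$ have limits $A^{\oplus n_1}$ and $A^{\oplus (n-n_1)}$. It follows that $n_1\partial A=0$. Moreover, since the ratio of $c_1$ to the rank is the same for all three sheaves, $\delta(F)$ is at least a weighted mean of $\delta(\cE_1|_Y)$ and $\delta(\cE_2|_Y)$.

(2) By induction on $n$ we may now assume that $F$ is stable. Then $\chi(F,F)\le1$ by (1), so $\delta(F)\ge1-1/n^2$. Also $n\ge2$, because $n\partial A=0$.

(3) The condition says that $\chi(F,F)=1$, so it is necessary. If it holds, then $c_1(F)^2\equiv-1 \bmod n$ by (\ref{chi}). If $j\partial A=0$, then $jA\in H_2(Y)$, so $jA\cdot c_1(F)=jc_1(F)^2/n$ is an integer and $n$ divides $j$. Thus $\partial A$ has order $n$, and so $F$ is stable. In particular $\Hom(F,F)=\bC$. As $\Ext^2(F,F)=0$ and $\chi(F,F)=1$, the bundle $F$ is exceptional.
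\end{proof}

\begin{prop}\label{glue}
Let $A$ be a reflexive sheaf of rank $1$ on $X$. For each singular point $P$, let $\cE_P$ be a sheaf on the germ $(P\in\cX)$ with limit $A^{\oplus n}$. Then there is a sheaf $\cE$ on $\cX$ with limit $A^{\oplus n}$ such that $\cE|_X$ agrees with $\cE_P|_X$ near each $P$ and with $A^{\oplus n}$ on the smooth locus.
\end{prop}
\begin{proof}
Let $E\subset A^{\oplus n}$ be the subsheaf prescribed by these conditions. Cover $X$ by small Stein open sets such that each singular point lies in only one of them. On these sets, deform $E$ by $\cE_P$ or by a free sheaf. On the overlaps $E$ is locally free, so the glueing maps lift from one infinitesimal neighborhood of $X$ to the next. The obstruction to the cocycle condition lies in
$$H^2(\cEnd E)=H^2(\cO_X)^{\oplus n^2}=0.$$
We obtain a formal deformation of $E$, and its generic fiber is locally free. By Grothendieck's existence theorem it defines a formal arc in a relative Quot scheme. Hence there is a curve in the Quot scheme through the point $[E]$ which dominates $T$ and whose general point is a locally free sheaf. The corresponding flat sheaf $\cE$ is locally free outside a finite set. It has depth at least $2$ there because $E$ is torsion-free, so it is reflexive.
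\end{proof}

\begin{prop}\label{bound}
Let $P\in X$ be a singular point and $\cE_P$ a sheaf on $(P\in\cX)$ with limit $A^{\oplus n}$. Let $\eta\in H_1(M_P)$ be the image of the class of $A$.
\begin{enumerate}
\item For every local class $A'$ with image $\eta$ there is a germ with limit ${A'}^{\oplus n}$ and the same value of $\delta_P$.
\item We have $\delta_P(\cE_P)\ge\nu(\eta)$. If $\eta\neq0$, then also $\delta_P(\cE_P)\ge\frac34$.
\end{enumerate}
\end{prop}
\begin{proof}
We may replace $\cX$ by the model family, so that $A$ and $A'$ extend to $X$. Let $\cE$ be given by Proposition~\ref{glue}. Then $\delta(\cE|_Y)=\delta_P(\cE_P)$, and the last claim is Lemma~\ref{basic}(2). By (\ref{seq}) the class $A'-A$ comes from a line bundle on $Y$, which extends to a sheaf $\cL$ with limit $A'-A$. The sheaf $(\cE\otimes\cL)^{\vee\vee}$ is locally free away from $P$, and twisting does not change $\delta(\cE|_Y)$. So Lemma~\ref{sum} gives (1). In particular $\delta_P(\cE_P)\ge m_P(A')$ for all such $A'$.
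\end{proof}

Applying (2) to $\cO_{\cX}$ gives $\nu(0)\le0$. In other words,
\begin{equation}\label{cube}
\text{every minimal vector in $\bZ^k$ lies in $\{0,1\}^k$.}
\end{equation}
This is an algebraic form of the obstruction which Greene and Jabuka derive from Heegaard Floer homology \cite{GJ11}. For the multiples of the canonical class, the vanishing of $m$ is used in \cite{PS26}.

\section{Localized exceptional bundles}

\begin{prop}\label{local}
Let $P\in X$ be a Wahl or sporadic singularity, and put $n=n_P$. Then there is a sheaf $\cE_P$ on $(P\in\cX)$ with limit $A^{\oplus n}$ and $\delta_P(\cE_P)=1-1/n^2$. The image of $A$ in $H_1(M_P)$ has order $n$.
\end{prop}
\begin{proof}
We work in the model family. By Lemmas~\ref{sum} and \ref{basic}(3), it is enough to find a sheaf $\cE$ with limit $A^{\oplus n}$ which is locally free away from $P$ and has $\delta(\cE|_{\tilde W})=1-1/n^2$. For a Wahl singularity this is \cite[1.1]{H13}.

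Let $P$ be sporadic. The boundary $\Delta\subset\tilde W$ consists of the $(-1)$-curve $C$, chains of $(-2)$-curves dual to the short legs, and a chain $R=C_1+\cdots+C_l$ dual to the long leg, where $C_1$ meets $C$. In the order of the table (\ref{table}), the chain $R$ is
$$
\begin{array}{ll}
n=2: & [3,2,2],\ [4,2,2],\ [5,2,2],\ [2,2,3],\\
n=3: & [2,3,2],\ [3,3,2],\\
n=5: & [4,2,2,2],\ [5,2,2,2],\ [6,2,2,2].
\end{array}
$$
Write $K=K_{\tilde W}$ and consider the divisor class $\Gamma=-K-R$. By adjunction, $\Gamma$ has degree $1$ on $C_1$ and $C_l$, and degree $0$ on all other components of $\Delta$. If $\rho$ is the number of components of $\Delta$, then $K^2=10-\rho$ and so $\Gamma^2=8-\rho+K\cdot R$. In all nine cases $\rho=9+K\cdot R$. Hence $\Gamma^2=-1$.

Define $F_0=\bigoplus_{i=1}^n\cO(D_i)$, where
$$
(D_1,\ldots,D_n)=
\begin{cases}
(C_2,\ \Gamma) & \text{if } n=2,\\
(C_2,\ \Gamma,\ \Gamma) & \text{if } n=3,\\
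(C_2,\ C_2,\ \Gamma,\ \Gamma-C_3,\ \Gamma+C_4) & \text{if } n=5.
\end{cases}
$$
This bundle is trivial on each component of $\Delta-R$. Its degrees on the components of $R$ are $(n,-n,n)$ for $n=2,3$, and $(5,-5,5,0)$ for $n=5$. Also
$$n^2\delta(F_0)=-\sum_{i<j}(D_i-D_j)^2=n^2-1.$$
Indeed, for $n=2,3$ there are $n-1$ nonzero terms, each contributing $n+1$. For $n=5$, six terms contribute $3$ and three terms contribute $2$.

We claim that $H^2(\cEnd F_0(-R))=0$. By Serre duality we must show that no class $D_i-D_j-\Gamma$ is effective. Let $H$ be the pullback of the ample divisor $C\subset W$. It is a combination of all the components of $\Delta$ with positive coefficients, so $H\cdot\Gamma>0$, and the curves of $H$-degree zero are the components of $\Delta-C$. Thus $H\cdot(D_i-D_j-\Gamma)<0$ unless $D_j=C_2$ and $D_i\neq C_2$. In the remaining case the class is a combination of the components of $R$ in which $C_2$ has coefficient $-1$. An effective divisor in this class would be supported on $\Delta-C$. This is impossible, because the components of $\Delta$ are linearly independent.

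It follows that $H^2(\cEnd F_0)=0$ and $H^2(\cEnd F_0(-C_i))=0$ for each $i$. So the versal deformation space of $F_0$ is smooth, and it maps submersively to that of $F_0|_{C_i}$. The degree of $F_0|_{C_i}$ is divisible by $n$. Therefore a general deformation $F$ of $F_0$ restricts to $n$ copies of one line bundle on every component of $\Delta$.

The singularities of $W$ are rational, so $\cEnd F$ descends to an Azumaya algebra on $W$. Its restriction to $C$ is a matrix algebra over $\cO_C$. Pull it back by the projection $\cX\setminus\{P\}\rightarrow W$. The resulting Azumaya algebra is split over $t\neq0$. Since $\cX\setminus\{P\}$ is smooth, it is the endomorphism algebra of a vector bundle \cite[1.8]{G68}. Let $\cE$ be the reflexive extension of this bundle to $\cX$. On $X\setminus\{P\}$ the algebra is pulled back from $C$, so $\cE$ has limit $A^{\oplus n}$ for some $A$. Finally $\cE|_{\tilde W}$ is a twist of $F$ by a line bundle, so $\delta(\cE|_{\tilde W})=1-1/n^2$.
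\end{proof}

\section{Orientations}

To bound $\nu$ from below we need minimal vectors with $Q\ge1$. We obtain them from orientations of the resolution graph. (Orientations are used to describe short vectors of graph lattices in \cite{G13}.) Put
$$\sigma=\sum v,\qquad \lambda=\sigma-\kappa=\sum\lambda_vv.$$
Then $\lambda\cdot v=2-\val(v)$, and the $\lambda_v$ are the log discrepancies. For an orientation $o$ of the edges, define $y_o\in\Lambda^*$ by
$$y_o\cdot v=(\text{number of edges pointing to }v)-1.$$
The orientation away from a vertex $v$ gives $-v^*$. Reversing an edge so that it points from $v$ to $v'$ adds ${v'}^*-v^*$. If $\bar o$ is the opposite orientation, then $y_{\bar o}=-\lambda-y_o$. Since $\sigma\cdot y_o=-1$, we obtain
\begin{equation}\label{Qo}
Q(y_o)=1-y_o\cdot y_{\bar o}.
\end{equation}
In a star-shaped graph, an edge is \emph{inward} if it points towards $c$ and \emph{outward} otherwise. For an edge $\epsilon$ with inner end $v$ and outer end $v'$ we put $r_\epsilon=v^*-{v'}^*$. Then
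\begin{equation}\label{yo}
y_o=-c^*+\sum_{\epsilon\text{ inward}}r_\epsilon.
\end{equation}

\begin{lem}\label{minimal}
\begin{enumerate}
\item Suppose that all $h_v\ge0$. Then $y_o$ is minimal, and so is $y_o+v^*$ if $h_v\ge1$.
\item Suppose that the graph is star-shaped with $h_c=-1$. Then $y_o$ and $y_{\bar o}$ are minimal in each of the following cases:
\begin{enumerate}
\item one short leg is inward and another is outward;
\item two short legs are outward, and a further leg contains a vertex $w$ with $h_w\ge1$ such that all edges between $c$ and $w$ are inward.
\end{enumerate}
\end{enumerate}
\end{lem}
\begin{proof}
Let $l=\sum l_vv\in\Lambda$. For an edge $\epsilon$ pointing from $v$ to $v'$ put $d_\epsilon=l_{v'}-l_v$. Expanding gives
$$Q(y_o+l)-Q(y_o)=\sum_\epsilon d_\epsilon(d_\epsilon+1)+\sum_vh_vl_v(l_v-1).$$
Replacing $y_o$ by $y_o+v^*$ changes one term $l_v(l_v-1)$ into $l_v(l_v+1)$. This proves (1).

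The right side is unchanged if $(o,l)$ is replaced by $(\bar o,\sigma-l)$, so in (2) we need only treat $y_o$. Put $z=l_c$. The only term which can be negative is $-z(z-1)$. By completing the square, a short leg contributes at least $(z^2-1)/2$ if it is inward and at least $z(z-2)/2$ if it is outward. In case (a) the total is an integer which is at least $-\frac12$. In case (b) the center and the two short legs contribute at least $-z$. This settles $z\le0$, and $z=1$ is clear. For $z\ge2$ we use $d_\epsilon(d_\epsilon+1)\ge2d_\epsilon$ and $l_w(l_w-1)\ge2(l_w-1)$ to see that the further leg contributes at least $2(z-1)\ge z$.
\end{proof}

For Wahl chains and for the graphs with three legs we have $\sum(b_v-3)=1$, by inspection. Hence $\lambda\cdot\kappa=1$, and since $\lambda\cdot\sigma=2$, also $\lambda\cdot\lambda=1$. We can therefore number the standard basis $e_0,\ldots,e_{k-1}$ of $\bZ^k$ so that
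\begin{equation}\label{sigma}
\lambda=e_0,\qquad \sigma=(2,1,\ldots,1).
\end{equation}
By (\ref{cube}), for these graphs
\begin{equation}\label{notin}
\text{a minimal vector $y\neq0$ with $\sigma\cdot y\le0$ does not lie in $\bZ^k$.}
\end{equation}

\begin{lem}\label{large}
We have $Q(y_o)\ge1$ in each of the following cases:
\begin{enumerate}
\item the graph is a Wahl chain, and two edges point in opposite directions;
\item the graph has three legs;
\item the graph has four legs, exactly two of the short legs are inward, and the first edge of the long leg is inward.
\end{enumerate}
\end{lem}
\begin{proof}
By (\ref{Qo}) we must show that $y_o\cdot y_{\bar o}\le0$. We use the notation of \S\ref{chains}.

(1) We have $y_o=r_0+R$ and $y_{\bar o}=r_0+R'$, where $R$ and $R'$ are the sums of two complementary nonempty subsets of $\{r_1,\ldots,r_{k-1}\}$. Since $\sum_{i=0}^kr_i=0$, we get $y_o\cdot y_{\bar o}=-r_0\cdot r_k+R\cdot R'$. By (\ref{green}) the first term is $1/\alpha$ and the second is at most $-1/\alpha$.

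For a star-shaped graph, apply \S\ref{chains} to each leg, and let $\alpha_i$ be the determinant of the $i$th leg. The vector $\hat c=c+\sum_{\text{legs}}\sum_j\pi_jv_j$ is orthogonal to the legs. Put $e=\hat c\cdot\hat c=b_c-\sum_{\text{legs}}\pi_1$. Give the edge $v_jv_{j+1}$ of a leg, where $v_0=c$, the weight $\pi_j-\pi_{j+1}$. Let $\beta_i$ and $\beta_i'$ be the total weights of the inward and of the outward edges on the $i$th leg. Then $\beta_i+\beta_i'=1-1/\alpha_i$, and
$$\beta:=y_o\cdot\hat c=\sum\beta_i-1,\qquad \beta':=y_{\bar o}\cdot\hat c=\sum\beta_i'-1.$$
The product $y_o\cdot y_{\bar o}$ is the sum of $\beta\beta'/e$ and the products of the orthogonal projections to the legs.

(2) Put $J(x,x')=xx'/(x+x')$. By (\ref{green}), an inward and an outward edge of the $i$th leg, with weights $x$ and $x'$, contribute at most $-\min(x,x')\le-xx'/(\beta_i+\beta_i')$. Hence
$$y_o\cdot y_{\bar o}\le\beta\beta'/e-\sum J(\beta_i,\beta_i').$$
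Let $\theta=\beta+\beta'=1-\sum1/\alpha_i$. The projection of $\lambda$ to the $i$th leg is the dual vector of its end, whose square is at least $1/\alpha_i$. So $1=\lambda\cdot\lambda\ge1-\theta+\theta^2/e$, that is, $0\le\theta\le e$. We may assume that $\beta\beta'>0$. Then $\beta,\beta'>0$ and $\beta\beta'/e\le J(\beta,\beta')$.

It remains to prove that $J(\beta,\beta')\le\sum J(\beta_i,\beta_i')$. We have
$$J(x,x')=\min_{0\le t\le1}\bigl((1-t)^2x+t^2x'\bigr).$$
Let $t_i$ attain the minimum for $(\beta_i,\beta_i')$, number the legs so that $t_1\le t_2\le t_3$, and put $t=t_2$. Since $\beta\le\beta_1+\beta_2$ and $\beta'\le\beta_2'+\beta_3'$,
$$J(\beta,\beta')\le(1-t)^2\beta+t^2\beta'\le(1-t_1)^2\beta_1+J(\beta_2,\beta_2')+t_3^2\beta_3'\le\sum J(\beta_i,\beta_i').$$

(3) Let the long leg be the fourth. By (\ref{green}) it contributes at most $-\beta_4'$, and the short legs contribute $0$. We have $\beta>0$, $\beta'<\beta_4'$, and $\beta+\beta'=1-1/\alpha_4<1<e$. So $\beta\beta'/e\le\beta_4'$.
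\end{proof}

\section{Admissible classes}

We now go through the list of graphs. We call $\eta\in H_1(M_P)$ \emph{oriented} if it contains a minimal vector of the form $y_o$. We will need some information on the position of $\bZ^k$ in $\Lambda^*$. It is implicit in the classification of smoothing components by Fowler and Wahl \cite{W21}, but we derive what we use directly.

\begin{prop}\label{wahl}
A Wahl singularity $\frac1{n^2}(1,na-1)$ has at most one admissible class up to sign, and such a class has order $n$.
\end{prop}
\begin{proof}
Wahl chains are obtained from $[4]$ by the operation $[b_1,\ldots,b_k]\mapsto[2,b_1,\ldots,b_k+1]$ and its mirror image. Write $n\lambda=(x_1,\ldots,x_k)$ in the basis of vertices. For $[4]$ this is $(1)$, with $n=2$. Inductively $x_1+x_k=n$, and the operation replaces the vector by $(n,x_1,\ldots,x_k)$ and the index by $n+x_k$. It introduces one new difference $n-x_1=x_k\le n-1$. So, by induction, the subset sums of the numbers $|x_i-x_{i+1}|$ are exactly $0,\ldots,n-2$.

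It follows that $n\lambda\cdot y_o$ takes $n-1$ consecutive integer values. Hence the $y_o$ represent at least $n-1$ classes in $H_1(M_P)\simeq\bZ/n\bZ$. These are nonzero by Lemma~\ref{minimal}(1) and (\ref{notin}), so every nonzero class is oriented. By Lemma~\ref{large}(1), an admissible class comes from an orientation in which all edges point the same way. These orientations are opposite to each other, so they give opposite classes. The classes have order $n$ because $x_1$ is coprime to $n$.
\end{proof}

\begin{prop}\label{WNM}
For the families $\cW$, $\cN$ and $\cM$ every nonzero class is oriented. Hence there are no admissible classes.
\end{prop}
\begin{proof}
The second statement follows from the first and Lemma~\ref{large}(2).

\emph{The family $\cW$.} Consider the orientations in which the inward edges form an initial segment of each leg. There are $(p+2)(q+2)(r+2)$ of them, and this number equals $|H_1(M_P)|-1$ \cite[5.9.2]{W81}. Their classes are nonzero by (\ref{notin}), so it suffices to show that they are distinct. A difference $y=y_o-y_{o'}\neq0$ is a sum of vectors $\pm r_\epsilon$, with constant sign on each leg. Interchanging $o$ and $o'$ if necessary, we may assume that at most one leg has negative sign. Let $v$ be the end of that leg, or $v=c$ if there is none. Then $y-v^*$ is the vector of an orientation and $h_v\ge1$, so $y$ is minimal by Lemma~\ref{minimal}(1). Since $\sigma\cdot y=0$, we have $y\notin\bZ^k$.

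\emph{Preparation for $\cN$ and $\cM$.} Since $Q(v)=2$, each vertex has exactly one coordinate in $\{-1,2\}$, and its other coordinates are $0$ or $1$. Two distinct vertices cannot have $-1$ in the same place, as their product is not positive. For $j\neq0$ we have $\sum_ve_j\cdot v=1$ by (\ref{sigma}). So either $e_j$ is one of the $v^*$, or
$$e_j={v'}^*+{v''}^*-v^*,\qquad v\neq v',v''.$$
In the latter case we call $v$ a \emph{child} of the \emph{parents} $v'$ and $v''$, which may coincide. Then $\lambda_v=\lambda_{v'}+\lambda_{v''}$, because $e_j\cdot e_0=0$. We note three facts.
\begin{itemize}
\item[(i)] Two distinct vertices with positive $j$th coordinate, $j\neq0$, have a common child.
\item[(ii)] Of two ends, one is a child of the other. Indeed they are orthogonal, and both have $0$th coordinate $1$.
\item[(iii)] If the child $v$ lies on the path from $v'$ to $v''$, then $-e_j=y_o$, where $o$ points along this path towards $v$ and elsewhere away from the path. By (\ref{notin}) this cannot happen if $y_o$ is minimal.
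\end{itemize}
Let $u_i$ be the end of the $i$th leg, and let $x_i\in H_1(M_P)$ be the class of $-u_i^*$. The $x_i$ generate this group, in which we now compute. The relations $\lambda=0$ and $v=0$ give
\begin{equation}\label{rel}
c^*=-x_1-x_2-x_3,\qquad \sum_{\epsilon\ni c}r_\epsilon=-h_cc^*,\qquad r_{\epsilon'}=r_\epsilon-h_vv^*.
\end{equation}
In the last relation $\epsilon$ and $\epsilon'$ are the edges before and after a vertex $v\neq c$, with $r_{\epsilon'}=0$ if $v$ is an end. In particular $r_\epsilon$ is constant on each block.

\emph{The family $\cN$.} Let $t_i$ be the first vertex of the $i$th leg. Put $B=(p+1)(r+2)$ and $N=(q+3)(B+1)-1$. Solving the equations $\lambda\cdot v=2-\val(v)$ gives
$$N\lambda_{u_1}=q+r+4,\quad N\lambda_{u_2}=(p+1)(q+3)-1,\quad N\lambda_{u_3}=(p+1)(r+1)+1,$$
and $\lambda_c=\sum\lambda_{u_i}-1$. Going outwards, $\lambda_v$ increases in steps of $\lambda_{u_3}$ and $\lambda_{u_1}$ on the two blocks of the second leg, and in steps of $\lambda_{u_2}$ on the third leg.

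We claim that, up to an automorphism of the graph, $t_3$ is a child of $c$ and $u_2$, or $t_2$ is a child of $c$ and $u_3$. We can write $c=-e_0+e_1+e_2$. If the $i$th leg is not short, then $c\cdot u_i=0$, so $u_i$ has a positive coordinate in place $1$ or $2$. The resulting child of $c$ and $u_i$ is not on the $i$th leg, by (iii). There are three cases.
\begin{itemize}
\item If neither the second nor the third leg is short, then $t_2$ and $t_3$ are the vertices with $-1$ in places $1$ and $2$. The claim follows.
\item If exactly one of them is short, the child is on one of the two short legs, and it has the same log discrepancy as the vertex in the claim. Short legs with equal log discrepancies have equal weights and can be interchanged.
\item If both are short, then $p=q=r=0$. Apply (ii) to $u_2$ and $u_3$. The second parent has log discrepancy $0$, so it is $c$.
\end{itemize}

On the first leg (\ref{rel}) gives $r_\epsilon=-x_2-x_3$ and $(p+1)x_1=x_2+x_3$. By the claim and the relation at $c$, we have $r_\epsilon=x_2$ on the third leg and $r_\epsilon=x_3$ on the first block of the second leg. The relation at $u_3$ is $x_2+(q+3)x_3=0$. The last vertex $w$ of that first block has $w^*=c^*-(q+1)x_3=x_3-x_1$. So $r_\epsilon=x_1$ on the second block, and $x_1+(r+2)x_2=0$.

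Thus $\gamma=-x_2$ generates the group, with $x_1=(r+2)\gamma$, $x_3=(B+1)\gamma$ and $N\gamma=0$. By (\ref{yo}), the orientations with the first leg inward give $\gamma$ times the integers
$$i(B+1)+(l+1)(r+2)-j,\qquad 0\le i\le q+1,\quad 0\le j\le r+1,\quad 0\le l\le p.$$
Here $(l+1)(r+2)-j$ takes all values from $1$ to $B$. Reversing the first leg adds $B$. Together these integers cover $1,\ldots,N-1$, and all the vectors are minimal by Lemma~\ref{minimal}(1).

\emph{The family $\cM$.} Put $b_1=p+2$, $b_2=r+3$, $g=b_1b_2-b_1-b_2$ and $N=(q+3)g+b_2$. Let $w$ be the last vertex of the first block of the third leg. The values of $N\lambda_v$ at $u_1,u_2,u_3,w$ are $b_2,b_1,g,b_1-g$. Going outwards from $c$, they increase in steps of $g$, $b_1$ and $b_2$ on the three blocks. By (\ref{rel}), the short legs have $r_\epsilon=-x_2-x_3$ and $r_\epsilon=-x_1-x_3$, the first block has $r_\epsilon=x_3$, and
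\begin{equation}\label{Mrel}
(p+1)x_1=x_2+x_3,\qquad (r+2)x_2=x_1+x_3.
\end{equation}
We claim that $w^*=x_3-x_2$, after interchanging the short legs if $b_1=b_2$.
\begin{itemize}
\item If $p+r=0$, then $w=u_3$, and (\ref{Mrel}) gives $x_2=2x_3$, as required.
\item If $p+r=1$, then $g=b_1$, and $w$ is the only vertex with log discrepancy $0$. Applying (ii) to $u_2$ and $u_3$ gives $w^*=\pm(x_3-x_2)$. If $p=0$, then (\ref{Mrel}) gives $2(x_3-x_2)=0$. If $r=0$, then $b_1=b_2$ and (\ref{Mrel}) gives $x_2-x_3=x_3-x_1$. The claim follows in both cases.
\item If $p+r\ge2$, add to $e_0$ the vertex $c$ and the $q$ vertices between $c$ and $w$. The result has square $1$ and coordinate sum $1$, so it is a standard basis vector. Its products with $w$ and $u_3$ are $-1$ and $1$. Since $w\cdot u_3=0$, these two vertices have a common positive coordinate, hence a common child $v$, with $N\lambda_v=b_1$. By (iii) and Lemma~\ref{minimal}(2b), $v$ is not between $w$ and $u_3$. As $\lambda_v>\lambda_w$, it is on a short leg, and we may assume that $v=u_2$.
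\end{itemize}
Now (\ref{rel}) gives $r_\epsilon=x_2$ on the second block, whose last vertex has dual class $x_3-(r+1)x_2=x_2-x_1$. So $r_\epsilon=x_1$ on the third block, and
\begin{equation}\label{Mrel2}
x_1+(q+3)x_3=0.
\end{equation}
Write $(i,j,l)$ for $ix_3+jx_2+lx_1$. By (\ref{yo}), (\ref{Mrel2}) and cases (2a) and (2b) of Lemma~\ref{minimal} respectively, a class $(i,j,l)$ with $0\le j\le r+1$ and $0\le l\le p+1$ is oriented if
\begin{itemize}
\item[(a)] $0\le i\le q+1$ and $(j,l)\neq(0,0),(r+1,p+1)$, or
\item[(b)] $i=q+2$ and $l\ge1$.
\end{itemize}

Represent a given nonzero class by a nonnegative triple of least weight $ig+jb_1+lb_2$. The relations (\ref{Mrel}) preserve the weight. By (\ref{Mrel2}), any such triple with $l\ge1$ has $i\le q+2$. Choosing $i$ as large as possible, we have $j\le r+1$ and $l\le p$. Suppose that $j=l=0$. We use the relation $2x_3=(r+1)x_2+px_1$. If $i=1$, the class equals $(q+2,r+1,p+1)$ and (b) applies. If $i\ge2$, we replace the triple by $(i-2,r+1,p)$. So we may assume that $(j,l)\neq(0,0)$. If $i\le q+1$ or $l\ge1$, then (a) or (b) applies. Otherwise one of them applies to $(i-1,j-1,p+1)$, which has the same class and weight.
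\end{proof}

\begin{prop}\label{ABC}
Suppose that a singularity in one of the six families with one parameter has an admissible class $\eta$. Then it is sporadic, $\eta$ has order $n_P$, and $\eta$ is unique up to sign.
\end{prop}
\begin{proof}
\emph{Step 1: the embedding.} Consider a standard lattice $I$ with orthonormal basis $a_0,\ldots,a_{s-1}$, $\xi_1,\ldots,\xi_d$, together with those of $f_0,f_1,f_2$ which occur below. Put $\xi=\sum\xi_i$. We embed $\Lambda$ in $I$ by taking as vertices
$$a_{i+1}-a_i\quad(1\le i\le s-2),\qquad \xi-a_{s-1},\qquad u=a_1+\cdots+a_{s-1}-a_0,$$
where $u$ is the end of the long leg, and in addition
$$
\begin{array}{ll}
\cB^3_2: & a_0+a_1\pm(\xi_1-\xi_2),\\
\cC^3_2: & a_0+a_1-f_1,\quad a_0+a_1+2f_1,\\
\cC^3_3: & 2a_0+a_1+a_2,\\
\cA^4: & a_0+a_1-f_0,\quad f_0+\xi_1-\xi_2,\quad f_0+\xi_2-\xi_3,\quad f_0+\xi_3-\xi_1,\\
\cB^4: & a_0+a_1-f_0,\quad f_0-f_1,\quad f_0+f_1\pm(\xi_1-\xi_2),\\
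\cC^4: & a_0+a_1-f_0,\quad f_0-f_2,\quad f_0+f_2-f_1,\quad f_0+f_2+2f_1.
\end{array}
$$
In each case $I$ has rank $k$ and $\kappa$ is the sum of the basis vectors. The vector $\lambda$ is $a_1$ in the first two cases, $a_2$ in the third, and $f_0-a_0$ in the last three. So $\lambda\equiv a_1 \bmod\Lambda$.

For $y\in\Lambda^*$ put $\alpha=\lambda\cdot y\in\bQ/\bZ$. Modulo $\bZ$ we have $y\cdot a_i=y\cdot\xi=\alpha$ for $i\ge1$, and $y\cdot(a_0+a_1)=s\alpha$. The additional vertices show that the order of $s\alpha$ divides $2,3,2,3,4,6$ in the six cases respectively. They also show that the classes in $\Lambda^*/I$ with $s\alpha=0$ are those of the vectors
\begin{equation}\label{beta}
\beta(du+\xi),\qquad \beta\in\tfrac1{ds}\bZ/\bZ,
\end{equation}
and for these $\alpha=d\beta$.

In particular the dual of $\Lambda+\bZ\kappa$ is $I+\bZ\,\xi/d$. The unimodular lattice $\bZ^k$ of (\ref{donaldson}) lies between these two lattices, and $Q$ is even on it. If $d=1$, then $\bZ^k=I$. The same holds if $d=2$, since the vectors in $I+\xi/2$ have nonintegral square. If $d=3$, then $I/(\Lambda+\bZ\kappa)$ has order $3$ and is generated by $\xi_1$, and $Q(\xi/3+j\xi_1)\equiv\frac23(j-1) \bmod 2$. So there is at most one possibility other than $I$. The interchange of the first two short legs is the reflection in $\xi_1-2\xi_2+\xi_3$. It does not preserve $I$, so it carries $I$ to the other possibility. Hence we may assume that $\bZ^k=I$ in all cases.

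Note that $H_1(M_P)$ is cyclic if $d=1$, since $\alpha$ embeds it in $\bQ/\bZ$. Together with the orders in (\ref{table}), this shows that for a sporadic singularity the subgroup of order $n_P$ is unique.

\emph{Step 2: an admissible class has $s\alpha=0$.} Let $\eta$ be admissible of order $n$. Consider first $\cA^4$ and $\cB^4$. If $y\in\Lambda^*$ and $dy\in\bZ^k$, the short legs give $y\cdot\xi\equiv d\,y\cdot\xi_2\equiv0$. So $y\in\bZ^k+\bZ\,\xi/d$, and $(dy)\cdot(dy)\equiv0 \bmod d$. By (\ref{weakcong}), $d$ does not divide $n$. As the order of $s\alpha$ is a power of the prime $d$, we get $s\alpha=0$.

For the other four families we show that $\nu\ge1$ on every class with $s\alpha\neq0$. From $c$ out to $u$, the numbers $s\lambda_v$ are consecutive integers ending with $1$. Their values on the short legs, and the number $L$ of edges of the long leg, are as follows.
$$
\renewcommand{\arraystretch}{1.2}
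\begin{array}{c|cccc}
 & \cB^3_2 & \cC^3_2 & \cC^3_3 & \cC^4\\ \hline
s\lambda_v & \frac12,\frac12 & \frac23,\frac13 & \frac32,\frac12 & \frac12,\frac13,\frac16\\
L & s-1 & s-1 & s-2 & s
\end{array}
$$
For three legs, let one short leg $v$ and $i$ edges of the long leg be inward, where $0\le i\le L$. Then $s\lambda\cdot y_o=-i-s\lambda_v$. These orientations realize every possible $\alpha$ with $s\alpha\neq0$. If $d=1$, the class is determined by $\alpha$. For $\cB^3_2$ there are two classes for each $\alpha$. Both occur, because the two choices of $v$ give vectors differing by $\pm(\xi_1-\xi_2)/2$.

For $\cC^4$, let two short legs and the first $i$ edges of the long leg be inward, where $1\le i\le s$. These orientations realize every $\alpha$ with $s\alpha=\frac16$, $\frac13$ or $\frac12$, hence every class with $s\alpha\neq0$ up to sign. In all four families Lemmas~\ref{minimal}(2a) and \ref{large} give $\nu\ge1$.

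\emph{Step 3: a bound for the remaining classes.} So $\eta$ is of the form (\ref{beta}), with $\beta=t_0/n$ in lowest terms and $n\mid ds$. Condition (\ref{weakcong}) becomes $dt_0^2\equiv-1 \bmod n$. Hence $n$ is coprime to $d$ and divides $s$. Changing the sign of $\eta$ if necessary, we choose representatives $0<\beta\le\frac12$ and $\alpha=d\beta-\lfloor d\beta\rfloor\in(0,1)$. Put $\phi(x)=x(1-x)$. We claim that
\begin{equation}\label{nubound}
\nu(\eta)\ge(s-1)\phi(\alpha).
\end{equation}

Let $y\in\eta$ be the vector with coordinates in $[0,1)$. They are $1-\alpha$ at $a_0$, $\alpha$ at the other $a_i$, $\beta$ at the $\xi_i$, and $0$ elsewhere. So
\begin{equation}\label{Qy}
Q(y)=-s\phi(\alpha)-d\phi(\beta).
\end{equation}
For $0\le x\le1$ put $\psi_x(z)=\max(xz,(x-1)z)$. This function is subadditive, and $\psi_{1-x}(z)=\psi_x(-z)$. Adding an integer $z$ to a coordinate equal to $x$ increases $Q$ by at least $2\psi_x(z)$. Therefore, for $w\in\bZ^k$,
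$$Q(y+w)\ge Q(y)+2\psi_\alpha(w\cdot u)+2\psi_\beta(w\cdot\xi).$$
Let $j=0$ if $d=1$, and $j=1$ otherwise. Choose $w_0\in\bZ^k$ with $w_0\cdot u=(1-\alpha)s$ and $w_0\cdot\xi=j$, and let $w\in w_0+\Lambda$. Since $(du+\xi)/ds\in\Lambda^*$, there is an integer $z$ such that
$$w\cdot\xi=j+dz,\qquad w\cdot u+z\equiv(1-\alpha)s \bmod s.$$
The congruence gives $\psi_\alpha(w\cdot u+z)\ge s\phi(\alpha)$, so $\psi_\alpha(w\cdot u)\ge s\phi(\alpha)-\psi_\alpha(z)$. Moreover
$$\psi_\beta(j+dz)\ge\psi_\alpha(z)+j\beta.$$
For $z\ge0$ this holds because $d\beta\ge\alpha$. For $z<0$ the difference of the two sides is $|z|(d-1-\lfloor d\beta\rfloor)-j$. This is nonnegative, as $\beta\le\frac12$, with strict inequality if $d=2$. We conclude that
$$\nu(\eta)\ge m(y+w_0)\ge s\phi(\alpha)-\bigl(d\phi(\beta)-2j\beta\bigr).$$
For $d=1,2,3$ the term in parentheses equals $\phi(\alpha)$, $-2\beta^2$ and $\beta(1-3\beta)$ respectively. The last of these is $\phi(\alpha)/3$ when it is positive. This proves (\ref{nubound}).

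\emph{Step 4: conclusion.} Write $\alpha=t/n$. Then $t$ is coprime to $n$, and
$$t^2\equiv-d \bmod n,\qquad n\mid s,\qquad (s-1)\,t(n-t)<n^2.$$
If $t\not\equiv\pm1 \bmod n$, then $n\ge5$ and $2(n-1)(n-2)<n^2$. This forces $n=s=5$, $t\equiv\pm2$ and $d=1$. If $t\equiv\pm1$, then $n\mid d+1$ and $(s-1)(n-1)<n^2$. This leaves the following cases for $(d,n,s)$:
$$(1,2,2),\quad(1,2,4),\quad(3,2,2),\quad(3,2,4),\quad(2,3,3),\quad(3,4,4).$$
For $n=2$, conditions (\ref{cong}) and (\ref{Qy}) give $s+d\equiv1 \bmod 4$. For $(3,4,4)$ we have $Q(y)=-\frac{21}{16}$, contrary to (\ref{cong}). So $(d,n,s)$ is one of
$$(1,2,4),\quad(3,2,2),\quad(2,3,3),\quad(1,5,5).$$
These give exactly the graphs (\ref{table}). In each case $t$ is unique up to sign, and $t$ determines $\eta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
(1) Let $P\in\Sigma$ and $n=n_P$. Let $\eta\in H_1(M_P)$ be the class of order $n$ given by Proposition~\ref{local}. It is admissible, by Proposition~\ref{bound}(2) and the definition of $\delta_P$. By (\ref{seq}) there is a class $A\in\Cl X$ such that $\partial A$ equals $\eta$ at $P$ and vanishes at the other singular points. By Proposition~\ref{bound}(1) there is a germ at $P$ with limit $A^{\oplus n}$ and $\delta_P=1-1/n^2$. At every other singular point $P'$ the same proposition, applied to a free sheaf, gives a germ with limit $A^{\oplus n}$ and $\delta_{P'}=0$. Since $m_{P'}(A)\ge0$, this germ has $\ell_{P'}=0$. Proposition~\ref{glue} now gives $\cE$, and $F_P=\cE|_Y$ is exceptional and stable by Lemmas~\ref{sum} and \ref{basic}(3).

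(2) By Lemma~\ref{basic}(1), the class $\partial A$ depends only on the bundle. It is unchanged by twisting and changes sign under dualizing. So distinct points of $\Sigma$ give inequivalent bundles.

Conversely, let $F=\cE|_Y$ be exceptional of rank $n>1$, where $\cE$ has limit $A^{\oplus n}$. Then $\partial A$ has order $n$, and $\sum_P\delta_P(\cE)=1-1/n^2$. At a smooth point, or at a singular point where $\partial A$ vanishes, $\delta_P(\cE)$ is a nonnegative multiple of $2/n$. At any other point it is at least $\frac34$, by Proposition~\ref{bound}(2). Hence $\partial A$ has exactly one nonzero component $\eta\in H_1(M_P)$. Moreover $\nu(\eta)\le\delta_P(\cE)<1$ and $m_P(A)\equiv1-1/n^2 \bmod\frac2n\bZ$, so $\eta$ is admissible.

By Propositions~\ref{wahl}, \ref{WNM} and \ref{ABC}, the point $P$ is Wahl or sporadic, $n=n_P$, and $\eta$ agrees up to sign with the class used in (1). By (\ref{seq}), $\eta$ maps to zero in $H_1(Y)$, so $P\in\Sigma$. After dualizing and twisting by a line bundle, we may assume that $F$ and $F_P$ have the same limit $A^{\oplus n}$. Then they have the same Chern classes, so $\chi(F,F_P)=1$. Since $\Ext^2(F,F_P)=0$ by Lemma~\ref{basic}(1), there is a nonzero map $F\rightarrow F_P$. It is an isomorphism, because both bundles are stable of the same slope.
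\end{proof}

\section{Example: The nodal cubic}

The second bundle in the table (\ref{table}) can be seen directly. Let $D\subset\bP^2$ be a nodal cubic, and let $L_1$ and $L_2$ be the tangent lines at two of its flexes. Blow up three times along $D$ at the first flex and four times along $D$ at the second. Blow up the node, and then blow up twice more along one of its branches. Call the resulting surface $\tilde W$.

Remove from the total transform of $D+L_1+L_2$ the last exceptional curves over the second flex and over the node. What remains is a star-shaped curve $\Delta$ with central $(-1)$-curve and legs $[2,2]$, $[2^5]$, $[4,2,2]$. So $(\tilde W,\Delta)$ is the general fiber of a model family for the singularity with $b=2$ and legs $[3]$, $[6]$, $[2,2,4]$.

The conics through the three infinitely near points at the node define a birational morphism $\varphi\colon\tilde W\rightarrow\bP^2$. It maps $D$, $L_1$ and $L_2$ to smooth conics and contracts the other components of $\Delta$. The tangent bundle of $\bP^2$ restricts to $\cO_{\bP^1}(3)^{\oplus2}$ on a smooth conic. So $\varphi^*T_{\bP^2}$ is an exceptional bundle which restricts to two copies of a line bundle on each component of $\Delta$. By the last paragraph of the proof of Proposition~\ref{local} it is associated to the degeneration, and by Theorem~\ref{main} it is $F_P$ up to a twist.

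\section{Background}\label{background}

\subsection{Riemann--Roch for Weil divisors}
Let $X$ be a normal projective surface with rational singularities, $\pi\colon\tilde X\rightarrow X$ its minimal resolution, and $A$ a reflexive sheaf of rank $1$. The divisor classes $\tilde A$ on $\tilde X$ which push forward to $A$ are numerically $\pi^*A-\sum_Py_P$, where $y_P\in\Lambda^*$ runs through the local class of $A$ at $P$. The Riemann--Roch formula on $\tilde X$ gives
$$\chi(\tilde A)=\chi(\cO_X)+\tfrac12A(A-K_X)-\tfrac12\sum_PQ(y_P).$$
We have $\chi(\tilde A)\le\chi(\pi_*\tilde A)\le\chi(A)$. Both are equalities for the pullback of $A$ modulo torsion, which is a line bundle with direct image $A$ and no higher direct image \cite[\S1]{AV85}. Therefore
\begin{equation}\label{RR}
\chi(A)=\chi(\cO_X)+\tfrac12A(A-K_X)-\tfrac12\sum_Pm_P(A).
\end{equation}

\subsection{Chains}\label{chains}
Consider the lattice of a chain $v_1,\ldots,v_l$ with all weights at least $2$, and let $\alpha$ be its determinant. Let $\rho_i$ be the determinant of $v_1,\ldots,v_{i-1}$, and let $\alpha\pi_j$ be that of $v_{j+1},\ldots,v_l$, with the conventions $\rho_0=\pi_{l+1}=0$. Then
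$$0=\rho_0<\rho_1=1<\cdots<\rho_l,\qquad 1=\pi_0>\pi_1>\cdots>\pi_l=1/\alpha.$$
By Cramer's rule, the dual basis of this lattice satisfies $v_i^*\cdot v_j^*=\rho_i\pi_j$ for $i\le j$. Put $v_0^*=v_{l+1}^*=0$ and $r_i=v_i^*-v_{i+1}^*$. Then
\begin{equation}\label{green}
r_i\cdot r_j=-(\rho_{i+1}-\rho_i)(\pi_j-\pi_{j+1})\le-(\pi_j-\pi_{j+1})\le-1/\alpha
\end{equation}
for $0\le i<j\le l$. If the chain is a leg of a star-shaped graph, then $r_0,\ldots,r_{l-1}$ are the orthogonal projections to the leg of the vectors $r_\epsilon$ of its edges.

\begin{thebibliography}{BPSS26}

\bibitem[AV85]{AV85} M.~Artin and J.-L.~Verdier, Reflexive modules over rational double points, Math. Ann. 270 (1985), 79--82.

\bibitem[BPSS26]{BPSS26} M.~Beke, H.~Park, D.~Shin, and A.~Stipsicz, Normal complex surface singularities with rational homology disk smoothings, arXiv:2610.20991.

\bibitem[BS11]{BS11} M.~Bhupal and A.~Stipsicz, Weighted homogeneous singularities and rational homology disk smoothings, Amer. J. Math. 133 (2011), 1259--1297.

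\bibitem[C20]{C20} Y.~Cho, Orthogonal exceptional collections from $\bQ$-Gorenstein degeneration of surfaces, arXiv:2005.09884.

\bibitem[DLP85]{DLP85} J.-M.~Dr\'ezet and J.~Le Potier, Fibr\'es stables et fibr\'es exceptionnels sur $\bP_2$, Ann. Sci. \'Ecole Norm. Sup. 18 (1985), 193--243.

\bibitem[DB81]{DB81} P.~Du Bois, Complexe de de Rham filtr\'e d'une vari\'et\'e singuli\`ere, Bull. Soc. Math. France 109 (1981), 41--81.

\bibitem[G13]{G13} J.~Greene, Lattices, graphs, and Conway mutation, Invent. Math. 192 (2013), 717--750.

\bibitem[GJ11]{GJ11} J.~Greene and S.~Jabuka, The slice-ribbon conjecture for $3$-stranded pretzel knots, Amer. J. Math. 133 (2011), 555--580.

\bibitem[G68]{G68} A.~Grothendieck, Le groupe de Brauer II, in Dix expos\'es sur la cohomologie des sch\'emas, North-Holland, 1968.

\bibitem[H13]{H13} P.~Hacking, Exceptional bundles associated to degenerations of surfaces, Duke Math. J. 162 (2013), 1171--1202; arXiv:1107.2644.

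\bibitem[HL97]{HL97} D.~Huybrechts and M.~Lehn, The geometry of moduli spaces of sheaves, Vieweg, 1997.

\bibitem[K21]{K21} Y.~Kawamata, Semi-orthogonal decomposition and smoothing, arXiv:2112.14452.

\bibitem[LT24]{LT24} Y.~Lekili and J.~Tevelev, Deformations of Kalck--Karmazyn algebras via mirror symmetry, arXiv:2412.09724.

\bibitem[PS26]{PS26} H.~Park and D.~Shin, Weighted homogeneous surface singularities admitting rational homology disk smoothings, arXiv:2610.24936.

\bibitem[P78]{P78} H.~Pinkham, Deformations of normal surface singularities with $\bC^*$ action, Math. Ann. 232 (1978), 65--84.

\bibitem[SSW08]{SSW08} A.~Stipsicz, Z.~Szab\'o, and J.~Wahl, Rational blowdowns and smoothings of surface singularities, J. Topol. 1 (2008), 477--517.

\bibitem[TU22]{TU22} J.~Tevelev and G.~Urz\'ua, Categorical aspects of the Koll\'ar--Shepherd-Barron correspondence, arXiv:2204.13225.

\bibitem[W81]{W81} J.~Wahl, Smoothings of normal surface singularities, Topology 20 (1981), 219--246.

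\bibitem[W11]{W11} J.~Wahl, On rational homology disk smoothings of valency $4$ surface singularities, Geom. Topol. 15 (2011), 1125--1156.

\bibitem[W13]{W13} J.~Wahl, Log-terminal smoothings of graded normal surface singularities, Michigan Math. J. 62 (2013), 475--489.

\bibitem[W21]{W21} J.~Wahl, Complex surface singularities with rational homology disk smoothings, arXiv:2006.14696.

\end{thebibliography}

\end{document}
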